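\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\SM}{\operatorname{SM}}
\newcommand{\SMI}{\operatorname{SMI}}
\newcommand{\SFM}{\operatorname{SFM}}
\newcommand{\topic}[1]{\smallskip\noindent{\bf #1:}}

\title{Isolating Cuts, Bisubmodularity, and Global Minimum Cuts:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chekuri and Quanrud extended the isolating cut technique of Li and
Panigrahi from graphs to symmetric bisubmodular functions, and deduced a
randomized algorithm for the global minimum cut of such a function.

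We give a short, self-contained proof of both results with the same
bounds. The isolating cuts come from one inequality that applies to every
cut, so no minimal minimizer has to be chosen. The global minimum cut
comes from the prefixes of one random ordering of the terminals. This
removes the guess of the size of the smaller side and the sampling
estimates, and gives success probability at least $1/2$.
\end{abstract}

\section{Introduction}

We revisit the reduction from global minimum cut to a few minimum cut
problems with prescribed sides, in the abstract form given by Chekuri and
Quanrud \cite{CQ}. Our aim is to prove their main result with as few
ingredients as possible.

\topic{Isolating cuts}
Consider an edge-weighted undirected graph with a set $R$ of $k$
terminals. A cut isolates $r\in R$ if it separates $r$ from all other
terminals. Li and Panigrahi \cite{LP} showed that $\lceil\log_2k\rceil$
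minimum cut computations confine the $k$ minimum isolating cuts to
disjoint regions, which can then be searched separately. Abboud,
Krauthgamer and Trabelsi \cite{AKT} found a similar procedure
independently. Applied to random subsets of $R$, the procedure finds the
cheapest cut that separates some two terminals. Mukhopadhyay and Nanongkai
\cite{MN} gave a version for symmetric submodular set functions, and Li et
al.\ \cite{LNPSY} gave one for vertex cuts.

\topic{Set-pairs and bisubmodularity}
When a cut may delete vertices, its two sides need not exhaust the ground
set. For this reason \cite{CQ} models a cut as a pair of disjoint sets,
and its cost as a symmetric submodular function on a lattice of such
pairs. The model includes edge cuts in graphs and hypergraphs, element
cuts, and vertex cuts.

\subsection{Contributions and Results}

We reprove the main result of \cite{CQ}, which consists of the two
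isolating cut lemmas and the global minimum cut theorem in Section~2 of
that paper. The formal statements are Theorems~\ref{thm:iso}
and~\ref{thm:global} below.

\begin{theorem}[Informal; \cite{CQ}]
Let $f$ be a symmetric bisubmodular function and let $R$ be a set of $k$
terminals. With $\lceil\log_2k\rceil$ calls to a minimum cut oracle one
can find a cut isolating each terminal, such that the terminals' sides of
these cuts are pairwise disjoint and each cut encloses a minimum isolating
cut. With $O(\log k)$ runs of this procedure one can find, with constant
probability, the cheapest cut that splits $R$ into two nonempty parts.
\end{theorem}

\topic{Isolating cuts without minimal minimizers}
The proof in \cite{CQ} constructs the least minimum cut for each pair of
terminal sets, shows that it depends monotonically on that pair, and
derives an uncrossing lemma for several cuts. The shortest earlier proofs
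we know of, for graphs and set functions \cite{LP,MN}, choose an
inclusion-minimal minimum isolating cut and argue by contradiction. This
remains the pattern in recent work \cite[Lemma~11]{Lee}. We make no
extremal choice. We show that intersecting \emph{any} isolating cut with
the oracle's answers does not raise its value. Writing set-pairs as sign
vectors reduces the other claims to the identity $w+(-w)=0$.

This half of the proof streamlines the known argument, and its ingredients
are not new. The binary partitions of the terminals are from \cite{LP}.
The inequality is the classical uncrossing step
\cite{GH,Topkis,DJPSY} that also drives the proofs above. Sign vectors are
standard notation for bisubmodular functions.

\topic{Global minimum cuts without sampling estimates}
Here our argument differs from the earlier ones. The proofs in
\cite{LP,CQ,MN} pass to the smaller side of an optimal cut, guess its size
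up to a constant factor, and sample terminals at the matching rate. They
then need an estimate showing that the sample is likely to meet the
smaller side exactly once while also meeting the other side. We instead
fix one terminal, shuffle the rest, and use the prefixes of lengths
$2,4,8,\dots$ of the resulting order. The sizes of the two sides play no
role. The analysis only uses the fact that the largest power of two not
exceeding $b$ is more than $b/2$.

Related ideas appear elsewhere. Hao and Orlin \cite{HO} use the prefixes
of an ordering that starts at a fixed root. Kolmogorov \cite{Kol} studies
such prefix cuts for random orderings. Isolating one element by nested
random samples goes back at least to Valiant and Vazirani \cite{VV}. We
have not seen the argument of Section~\ref{sec:global} in the literature
on isolating cuts.

\topic{Organization}
Section~\ref{sec:main} contains the definitions and the whole proof, which
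uses no outside result. Section~\ref{sec:set} specializes it to symmetric
submodular set functions. Appendix~\ref{app:cover}, which the proof does
not use, shows that a hypothesis implicit in \cite{CQ} is necessary. We do
not revisit the flow-based implementations of the oracles that \cite{CQ}
develops for particular connectivity problems.

\section{Isolating Cuts, Symmetric Bisubmodular Functions, and Sign Vectors}
\label{sec:main}

\subsection{Set-pairs and cuts}

Let $V$ be a set of $n$ elements. We identify a pair $(X,Y)$ of disjoint
subsets of $V$ with the vector $x\in\{-1,0,1\}^V$ that is $1$ on $X$, $-1$
on $Y$, and $0$ elsewhere. The operations of \cite{CQ} translate as
follows.
\begin{center}
\begin{tabular}{ll}
set-pairs & sign vectors\\ \hline
$(X_1\cap X_2,\;Y_1\cup Y_2)$ & $x_1\wedge x_2$, the coordinatewise minimum\\
$(X_1\cup X_2,\;Y_1\cap Y_2)$ & $x_1\vee x_2$, the coordinatewise maximum\\
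the transpose $(Y,X)$ & $-x$\\
$X_1\subseteq X_2$ and $Y_2\subseteq Y_1$ & $x_1\le x_2$
\end{tabular}
\end{center}
A \textbf{symmetric, pairwise disjoint crossing lattice} is thus a family
$\V\subseteq\{-1,0,1\}^V$ closed under $\wedge$, $\vee$ and negation. A
function $f:\V\to\mathbb{R}$ is \textbf{symmetric bisubmodular}, in the
sense of \cite{CQ}, if for all $x,y\in\V$,
\[
f(-x)=f(x)\qquad\text{and}\qquad f(x\wedge y)+f(x\vee y)\le f(x)+f(y).
\]
We fix such $\V$ and $f$, and a set $R\subseteq V$ of $k\ge2$ terminals.
For disjoint $S,T\subseteq R$, an \textbf{$(S,T)$-cut} is a vector in $\V$
that is $1$ on $S$ and $-1$ on $T$. We assume that such cuts exist. A
\textbf{minimum} cut is one that minimizes $f$. An
\textbf{$r$-isolating cut} is an $(\{r\},R-r)$-cut.

We use the two oracles of \cite{CQ}. Each returns a cut and its value, and
may break ties arbitrarily.
\begin{itemize}
\item The \textbf{global oracle} takes disjoint $S,T\subseteq R$ and
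returns a minimum $(S,T)$-cut, in time $\SM(n)\ge n$.
\item The \textbf{local oracle} takes $r\in R$ and $x=(A,B)\in\V$ with
$r\in A$. It minimizes $f$ over $\{y\in\V: y\le x,\ y(r)=1\}$, in time
$\SMI(|A|,n)$.
\end{itemize}
As usual the time bound $\SMI$ is nondecreasing in its first argument, so
at most $k$ local calls with disjoint sets $A$ take total time at most
\[
M=\max\Big\{\sum_{i=1}^k\SMI(n_i,n)\;:\;n_i\ge0,\ n_1+\dots+n_k=n\Big\}.
\]

\subsection{Isolating cuts}

\begin{theorem}\label{thm:iso}
With $\lceil\log_2k\rceil$ calls to the global oracle, each on a
bipartition of $R$, one can determine $x_r=(A_r,B_r)\in\V$ for all
$r\in R$ such that:
\begin{enumerate}
\item[(i)] $x_r$ is an $r$-isolating cut;
\item[(ii)] some minimum $r$-isolating cut is at most $x_r$;
\item[(iii)] $x_r+x_q\le0$ for $r\ne q$, and in particular
$A_r\cap A_q=\emptyset$.
\end{enumerate}
Consequently, minimum $r$-isolating cuts for all $r\in R$ can be found in
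time $O(\SM(n)\log k+M)$.
\end{theorem}

\begin{proof}
Let $\ell=\lceil\log_2k\rceil$. Number the terminals $0,\dots,k-1$ in
binary, writing the digits as signs, so that each terminal $r$ has its own
word $c(r)\in\{-1,1\}^\ell$. For $i=1,\dots,\ell$, ask the global oracle
for a minimum cut $w_i$ subject to $w_i(q)=c_i(q)$ for all $q\in R$. Put
\[
x_r=c_1(r)w_1\wedge\dots\wedge c_\ell(r)w_\ell .
\]

Every term is $1$ at $r$, so $x_r(r)=1$. If $q\ne r$, then
$c_i(q)=-c_i(r)$ for some $i$, and so
$x_r+x_q\le c_i(r)w_i+c_i(q)w_i=0$. This is (iii). Evaluating it at $q$
gives $x_r(q)=-1$, which proves (i).

For (ii), let $y$ be any $r$-isolating cut and let $w=c_i(r)w_i$ be any
one of the terms. Since $f$ is symmetric, $w$ minimizes $f$ among the
vectors of $\V$ that agree with it on $R$. We have $y\le w$ on $R$, since
$w(r)=1$ and $y=-1$ on $R-r$. So $y\vee w$ agrees with $w$ on $R$, and
$y\wedge w$ is again an $r$-isolating cut. Hence
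\[
f(y\wedge w)\;\le\;f(y)+f(w)-f(y\vee w)\;\le\;f(y).
\]
Applying this to the $\ell$ terms in turn shows that $y\wedge x_r$ is an
$r$-isolating cut of value at most $f(y)$. Taking $y$ to be a minimum
$r$-isolating cut gives (ii).

By (i) and (ii), the local oracle on $(r,x_r)$ returns a minimum
$r$-isolating cut. By (iii), these calls take total time at most $M$.
\end{proof}

The vectors $x_r$ need not be written out, as they are specified by
$w_1,\dots,w_\ell$. The set $A_r$ consists of the elements $v$ with
$(w_1(v),\dots,w_\ell(v))=c(r)$, so one bucket sort lists all the sets
$A_r$ in time $O(n\ell)$. The disjointness property is stated in \cite{CQ}
as $x_r\wedge x_q\le(\emptyset,R)$, which is immediate from (i) and (iii).

\subsection{Global minimum cuts}\label{sec:global}

Call a cut \textbf{nontrivial} if each of its two sides contains a
terminal, and say that it \textbf{covers} $R$ if it is nonzero at every
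terminal. Let $\lambda$ be the minimum value of a nontrivial cut that
covers $R$.

\begin{theorem}\label{thm:global}
There is a randomized algorithm that runs in time
$O(\SM(n)\log^2k+M\log k)$ and returns a nontrivial cut whose value is at
most $\lambda$ with probability at least $1/2$. In particular, if some
minimum nontrivial cut covers $R$, then the algorithm returns a minimum
nontrivial cut with probability at least $1/2$.
\end{theorem}

\begin{proof}
Fix a terminal $r_0$ and list the others in uniformly random order as
$r_1,\dots,r_{k-1}$. For $j=1,\dots,\lfloor\log_2k\rfloor$, apply
Theorem~\ref{thm:iso} to the terminal set $R_j=\{r_0,\dots,r_{2^j-1}\}$.
Return the cheapest isolating cut found. It is nontrivial, and the time
bound follows from Theorem~\ref{thm:iso}.

Fix a nontrivial cut $z$ of value $\lambda$ that covers $R$. By symmetry
we may assume $z(r_0)=-1$. Let $S=\{r\in R:z(r)=1\}$. If some $R_j$
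contains exactly one member of $S$, then $z$ isolates that terminal in
$R_j$, and the algorithm finds a cut of value at most $\lambda$.

Let $b$ be the position of the second member of $S$ in the list, or $b=k$
if $|S|=1$. Given $b$, the position of the first member is uniform on
$\{1,\dots,b-1\}$, because permuting these positions does not change $b$.
Take $j$ with $2^j\le b<2^{j+1}$. The prefix $R_j$ ends before position
$b$, and it includes $2^j-1\ge(b-1)/2$ of the positions $1,\dots,b-1$. So
with probability at least $1/2$ it contains exactly one member of $S$.
\end{proof}

\begin{remark}\label{rem:cover}
The statement in \cite{CQ} does not mention covering, but its proof begins
by taking an optimal cut that partitions $R$. The hypothesis holds
automatically for set functions and for element connectivity, where every
member of $\V$ covers the terminals. Appendix~\ref{app:cover} shows that
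the theorem fails without it.
\end{remark}

\section{Symmetric submodular functions}\label{sec:set}

Let $\SFM(n)$ bound the time to minimize a submodular function on $n$
elements, including the time spent evaluating it. We assume that this
bound grows at least linearly, in the sense that $\SFM(n)\ge n$ and
$\SFM(n)/n$ is nondecreasing.

\begin{corollary}[\cite{CQ,MN}]
Let $g:2^V\to\mathbb{R}$ be symmetric and submodular. In time
$O(\SFM(n)\log^2k)$ one can find, with probability at least $1/2$, a set
that minimizes $g$ among the sets separating some two terminals.
\end{corollary}

\begin{proof}
Take $\V=\{-1,1\}^V$ and $f(X,V\setminus X)=g(X)$, so that every cut
covers $R$. The global oracle minimizes $Z\mapsto g(S\cup Z)$ over
$Z\subseteq V\setminus(S\cup T)$. The local oracle minimizes
$Z\mapsto g(Z+r)$ over $Z\subseteq A-r$. Both functions are submodular, so
$\SM(n)=O(\SFM(n))$. Since $\SFM(n_i)\le(n_i/n)\SFM(n)$ for $n_i\le n$, we
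also have $M=O(\SFM(n))$. Now apply Theorem~\ref{thm:global}.
\end{proof}

\appendix

\section{Cuts that do not cover the terminals}\label{app:cover}

If each oracle call has unit cost, the time bound of
Theorem~\ref{thm:global} pays for $O(n\log n)$ calls. Without the covering
hypothesis, no algorithm can manage with so few.

\begin{proposition}
Let $R=V$ and $\V=\{-1,0,1\}^V$. Any algorithm that finds a minimum
nontrivial cut of every symmetric bisubmodular $f$ with constant
probability needs $\Omega(n^2)$ oracle calls and evaluations of $f$.
\end{proposition}

\begin{proof}
Define
\[
F(X,Y)=3n(|X|+|Y|)-|X|^2-|Y|^2+|X||Y|.
\]
Choose a pair $\{s,t\}\subseteq V$ uniformly at random. Let $f$ be $F$
lowered by $1/2$ at $(\{s\},\{t\})$ and at $(\{t\},\{s\})$. Then $f$ is
symmetric.

To check bisubmodularity, encode $(X,Y)$ as the subset
$P=X\sqcup(V\setminus Y)$ of two disjoint copies of $V$. The operations
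$\wedge$ and $\vee$ become $\cap$ and $\cup$. With $p=|X|$ and
$q=|V\setminus Y|$, the function $F$ is $-(p^2+pq+q^2)$ plus an affine
function of $p$ and $q$. It is therefore a quadratic polynomial in the
$2n$ indicator variables of $P$, in which every product of two distinct
variables has coefficient at most $-1$. Hence
\[
F(P)+F(Q)-F(P\cap Q)-F(P\cup Q)\;\ge\;|P\setminus Q|\cdot|Q\setminus P|.
\]
For incomparable $P$ and $Q$ the right side is at least $1$, which absorbs
the two decrements. For comparable $P$ and $Q$ the inequality for $f$ is
trivial.

Adding an element to $X$ or to $Y$ raises $F$ by at least $n+1$, and so it
raises $f$. It follows that the two lowered pairs are the only minimum
nontrivial cuts. It also follows that the global oracle answers $(S,T)$
with $(S,T)$ itself, and that the local oracle answers $r$ and $(A,B)$
with $(\{r\},B)$. Thus each call reveals only the value of $f$ at one
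point determined by the query, and so tests at most one candidate for
$\{s,t\}$. An algorithm that makes $m$ calls and evaluations therefore
succeeds with probability at most $(m+1)/\binom n2$.
\end{proof}

\end{document}
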